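\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.90in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\text{\sc opt}}
\newcommand{\pos}{\mathrm{PoS}}
\newcommand{\poscor}{\mathrm{PoS}_{\mathrm{cor}}}
\newcommand{\E}{\mathbb{E}}

\title{On the price of stability of approximate equilibria\\ in linear congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-0.4in}
\begin{abstract}
We study the cost of the best $\epsilon$-approximate equilibrium of an
atomic congestion game with linear latencies. Christodoulou,
Koutsoupias and Spirakis gave upper and lower bounds on this price of
stability which meet only at $\epsilon=0$ and $\epsilon=1$. We show
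that for pure equilibria and $\epsilon\le 1/3$ its exact value is
\[
\frac{3+2\epsilon+\epsilon^2+\sqrt{3-2\epsilon+2\epsilon^3+\epsilon^4}}{(1+\epsilon)(3+\epsilon)},
\]
and that for correlated equilibria the same formula is exact for every
$\epsilon\in[0,1]$. For pure equilibria and $1/3<\epsilon<1$ we do not
determine the exact value. There the formula is a lower bound, we give
an upper bound within $0.01$ of it, and we show that the price of
stability is $1+(\frac14+o(1))(1-\epsilon)^2$ as $\epsilon\to1$. The
main tool is a potential function that gives a discount to the players
who keep their socially optimal strategies.
\end{abstract}

\section{Introduction}

A designer who can propose an outcome to selfish agents, but cannot
enforce it, has to propose an equilibrium. The price of stability (PoS)
\cite{ADKTWR04} measures what this restriction costs: it is the ratio
between the social cost of the best equilibrium and the optimum. If the
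agents do not bother to deviate for a gain of a factor $1+\epsilon$ or
less, the designer has more outcomes to choose from. How much
efficiency does this tolerance buy?

Congestion games \cite{Ros73} with linear latencies are a basic test
case. For exact equilibria their price of stability is $1+\sqrt3/3$
\cite{CK05,CFKKM06}. Approximate equilibria were studied by
Christodoulou, Koutsoupias and Spirakis \cite{CKS11}, who settled the
non-atomic case. For atomic games they showed that the price of
stability is $1$ when $\epsilon\ge1$, and at most
\begin{equation}\label{eq:old}
\frac{1+\sqrt3}{\epsilon+\sqrt3}
\end{equation}
when $\epsilon\le1$. Their lower bound is smaller than (\ref{eq:old})
by as much as about $0.14$.

The bound (\ref{eq:old}) comes from minimizing a potential function
that treats all the strategies of a player alike. The designer,
however, knows an optimal profile, and can spend the tolerance of the
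players on keeping them there. We turn this observation into a
potential function.

\subsection{Our contribution and related work}

Our results are expressed through the function
\begin{equation}\label{eq:gammastar}
\gamma^*(\epsilon)=\frac{3+2\epsilon+\epsilon^2+\sqrt{3-2\epsilon+2\epsilon^3+\epsilon^4}}{(1+\epsilon)(3+\epsilon)},
\end{equation}
which takes the values $1+\sqrt3/3$, $6/5$ and $1$ at $\epsilon=0$,
$1/3$ and $1$. It is the member $\kappa=1+\epsilon$ of the family
\begin{equation}\label{eq:gammakappa}
\gamma_\kappa(\epsilon)=\frac1{1+\epsilon}\left(1+
\frac{\epsilon\kappa+\sqrt{\epsilon^2\kappa^2+(1-\epsilon)(1-\epsilon+2\kappa)}}{1-\epsilon+2\kappa}\right).
\end{equation}
Table~\ref{tab:results} lists what we prove, and
Table~\ref{tab:numbers} compares it with the earlier bounds.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
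\hline
 & $0\le\epsilon\le1/3$ & $1/3<\epsilon<1$ & $\epsilon\to1$\\
\hline\hline
Pure (Section~\ref{sec:pure}) & exactly $\gamma^*$ & between $\gamma^*$ and $\gamma_{1.3}$ & $1+(\frac14+o(1))(1-\epsilon)^2$\\
\hline
Correlated (Section~\ref{sec:cor}) & exactly $\gamma^*$ & exactly $\gamma^*$ & $1+(\frac14+o(1))(1-\epsilon)^2$\\
\hline
\end{tabular}
\caption{The approximate price of stability of linear congestion games.}
\label{tab:results}
\end{table}

\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|c|c|c|}
\hline
$\epsilon$ & $0.1$ & $0.2$ & $1/3$ & $0.5$ & $0.75$\\
\hline\hline
Upper bound of \cite{CKS11} & 1.491 & 1.414 & 1.323 & 1.224 & 1.101\\
New upper bound & 1.432 & 1.317 & 1.200 & 1.108 & 1.025\\
New lower bound & 1.432 & 1.317 & 1.200 & 1.099 & 1.020\\
Lower bound of \cite{CKS11} & 1.421 & 1.302 & 1.186 & 1.091 & 1.019\\
\hline
\end{tabular}
\caption{The bounds for pure equilibria, rounded to three decimals.}
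\label{tab:numbers}
\end{table}

One case remains open: pure equilibria with $1/3<\epsilon<1$. We
conjecture that the answer there is also $\gamma^*$. Numerical
evaluation of (\ref{eq:gammastar}) and (\ref{eq:gammakappa}) shows that
the remaining gap is below $0.01$; it is widest near $\epsilon=0.55$.

The closest earlier work is \cite{CKS11}. Bil\`o \cite{Bil11} rederived
(\ref{eq:old}) by a primal-dual method and suggested that it is not
tight. We know of no earlier improvement of either bound of
\cite{CKS11}. The price of stability of exact equilibria is known for
polynomial latencies of every degree \cite{CG16}. For weighted games,
trade-offs between approximation and social cost are derived from
approximate potentials in \cite{CR09,CGGS19,CF19,GP20}. For non-atomic
games, Cheng and Jiang \cite{CJ26} compare approximate equilibria with
exact ones instead of with the optimum.

Several of our ingredients come from this literature. Combining a local
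and a global optimality condition of a potential minimizer goes back to
\cite{CK05,CFKKM06}. Potentials whose increments stay within a factor
$1+\epsilon$ of the true costs are used in \cite{CKS11}, and the
principle is stated in general form in \cite{GP20}. Our lower bound has
the three kinds of facilities used in \cite{CK05,CKS11}, and it forces
a unique equilibrium by ordering the players, an idea of Christodoulou
and Gairing \cite{CG16}. Reading the dual variables of correlated
equilibria as Markov chains is due to Hart and Schmeidler \cite{HS89}
and Myerson \cite{Mye97}. What we add is a potential that depends on
the optimal profile, a lower bound built from overlapping windows of
players, and a way to control the social cost of those Markov chains by
starting them at the optimum and stopping them at a random time.

\section{Definitions}

A linear congestion game has finitely many players and a finite set $E$
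of facilities. Player $i$ chooses a strategy $A_i$ from a family
$\mathcal S_i\subseteq2^E$. Facility $e$ has latency $l_e(z)=a_ez+b_e$
with $a_e,b_e\ge0$. If $n_e(A)$ players use $e$ in the profile $A$,
then player $i$ pays $c_i(A)=\sum_{e\in A_i}l_e(n_e(A))$. The social
cost is $SC(A)=\sum_ic_i(A)$, and $\opt$ is its minimum.

We assume that $b_e=0$, so that $SC(A)=\sum_ea_en_e(A)^2$. This loses
nothing: the constant $b_e$ can be replaced by one private facility of
latency $b_ez$ for each player, and no cost changes. Throughout the
paper $0\le\epsilon<1$ and $\rho=1+\epsilon$.

\begin{definition}
A profile $A$ is an $\epsilon$-Nash equilibrium if $c_i(A)\le\rho\,
c_i(S,A_{-i})$ for every player $i$ and every $S\in\mathcal S_i$.
\end{definition}

\begin{definition}\label{def:cor}
A distribution $\pi$ over profiles is an $\epsilon$-correlated
equilibrium if, for every player $i$ and all $S,S'\in\mathcal S_i$,
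\begin{equation}\label{eq:cor}
\sum_{A:\,A_i=S}\pi(A)\left(\frac1\rho\,c_i(A)-c_i(S',A_{-i})\right)\le0.
\end{equation}
\end{definition}

Thus every recommended strategy must be within a factor $\rho$ of a
best response, conditionally on that recommendation.

We write $\pos(\epsilon)$ for the supremum, over all linear congestion
games with $\opt>0$, of the cost of the cheapest $\epsilon$-Nash
equilibrium divided by $\opt$. We define $\poscor(\epsilon)$ in the
same way from the expected cost of $\epsilon$-correlated equilibria.
Clearly $\poscor(\epsilon)\le\pos(\epsilon)$. The corresponding
quantity for mixed equilibria, that is, for product distributions in
Definition~\ref{def:cor}, lies between the two.

All the proofs share one set of constants. Given $\kappa\in[1,\rho]$,
let $t$ be the positive root of
\begin{equation}\label{eq:t}
2\kappa t(t-\epsilon)=(1-\epsilon)(1-t^2),
\end{equation}
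and put
\begin{gather*}
\gamma=\frac{1+t}{\rho},\qquad y=\kappa t,\qquad x=1+t-y,\\
\alpha=t-\frac x2=\frac{(1+\kappa)t-1}2,\qquad
\beta=\gamma-\frac x{2\rho}=\frac{1+\alpha}\rho,\qquad
r=\frac{1-t}{2\alpha}.
\end{gather*}
Solving (\ref{eq:t}) shows that $\gamma=\gamma_\kappa(\epsilon)$. In
particular $\gamma=\gamma^*(\epsilon)$ when $\kappa=\rho$.

\begin{lemma}\label{lem:const}
The constants have the following properties.
\begin{enumerate}
\item[(i)] $\epsilon<t<1$, $x>0$, $0<\alpha<1$ and $\alpha\le\beta$.
\item[(ii)] $\gamma-1=\alpha r^2$ and $ry=(1-\epsilon)\gamma$.
\item[(iii)] $y\le2\sqrt{\alpha\beta}$.
\item[(iv)] $t$ is decreasing in $\kappa$, and $\gamma_\kappa-1\le\frac\rho\kappa(\gamma^*-1)$.
\item[(v)] For $\kappa=\rho$, we have $t\le3/5$ if $\epsilon\le1/3$, and $t\ge3/5$ if $\epsilon\ge1/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(z)=2\kappa z(z-\epsilon)-(1-\epsilon)(1-z^2)$. This convex
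quadratic is negative at $0$ and at $\epsilon$ and positive at $1$.
Hence $\epsilon<t<1$, and $x>0$ because $\kappa<2$. By (\ref{eq:t}),
\[
4\alpha(t-\epsilon)=2\kappa t(t-\epsilon)-2(1-t)(t-\epsilon)=\rho(1-t)^2 .
\]
So $\alpha>0$ and $\gamma-1=(t-\epsilon)/\rho=\alpha r^2$. Also
$\alpha<t<1$ and $\beta\ge(1+\alpha)/2\ge\alpha$. Since
$r=2(\gamma-1)/(1-t)$, we get
$ry=\frac{2\kappa t(t-\epsilon)}{\rho(1-t)}=(1-\epsilon)\gamma$. This
proves (i) and (ii).

For (iii), note that $y=2\alpha(1+r)$ and $2\beta=\gamma+y/\rho$.
Therefore $y^2=2\alpha(y+(1-\epsilon)\gamma)$ and
$4\alpha\beta-y^2=2\alpha\epsilon x/\rho\ge0$.

For (iv), $F(z)$ increases with $\kappa$ when $z>\epsilon$, so $t$
decreases. Hence
$\kappa(\gamma_\kappa-1)=(1-\epsilon)(1-t^2)/(2\rho t)$ increases with
$\kappa$. For (v), when $\kappa=\rho$ we have
$F(3/5)=\frac2{25}(1-3\epsilon)(1+5\epsilon)$.
\end{proof}

\section{Pure Equilibria -- PoS}\label{sec:pure}

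Fix an optimal profile $P$ and let $p_e=n_e(P)$. In a \emph{state}
$\sigma$, each player $i$ is either \emph{anchored}, written
$\sigma_i=\circ$, or \emph{free} with a strategy
$\sigma_i\in\mathcal S_i$. An anchored player plays $P_i$; a free
player may also choose $P_i$. Every state determines a profile, which
we denote by $A$. Let $k_e$ and $m_e$ be the numbers of anchored and
free users of $e$, and let $d_e=p_e-k_e$ be the number of free players
$i$ with $e\in P_i$. Then
\[
SC(A)=\sum_ea_e(k_e+m_e)^2,\qquad \opt=\sum_ea_e(k_e+d_e)^2.
\]

Given numbers $u_e\in[1/\rho,1]$, the \emph{anchored potential} is
\[
\Psi(\sigma)=\sum_{e\in E}a_e\left(\frac1\rho\binom{k_e+1}2+\binom{m_e+1}2+u_ek_em_e\right).
\]
The amount that player $i$ adds to $\Psi$ is her \emph{perceived cost}
\begin{equation}\label{eq:perceived}
\tilde c_i(\sigma)=
\begin{cases}
\sum_{e\in P_i}a_e\,(k_e/\rho+u_em_e)&\text{if $i$ is anchored,}\\[2pt]
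\sum_{e\in A_i}a_e\,(m_e+u_ek_e)&\text{if $i$ is free.}
\end{cases}
\end{equation}
In other words, $\Psi(\sigma)-\tilde c_i(\sigma)$ does not depend on
$\sigma_i$.

\begin{theorem}\label{thm:potential}
If $\sigma$ is a local minimum of $\Psi$, then its profile $A$ is an
$\epsilon$-Nash equilibrium.
\end{theorem}

\begin{proof}
By (\ref{eq:perceived}), in every state the perceived cost of a player
lies between $1/\rho$ times her true cost and her true cost. At a local
minimum no player can lower her perceived cost. So for every
$S\in\mathcal S_i$,
\[
c_i(A)/\rho\le\tilde c_i(\sigma)\le\tilde c_i(S,\sigma_{-i})\le c_i(S,A_{-i}).\qedhere
\]
\end{proof}

To bound the cost of a minimizer we use three expressions in
nonnegative integers $k,d,m$:
\begin{align*}
G_u(k,d,m)&=\binom{m+1}2+ukm-\frac1\rho\left(dk+\binom{d+1}2\right),\\
L_{u,v}(k,d,m)&=m(m+uk)-d\left(\frac{k+1}\rho+vm\right),\\
R_{u,v}(k,d,m)&=\gamma(k+d)^2-(k+m)^2+x\,G_u(k,d,m)+y\,L_{u,v}(k,d,m).
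\end{align*}
We expand $R_{u,v}$ using $x+y=1+t=\rho\gamma$, $x/2+y=1+\alpha$ and
$\gamma-1=\alpha r^2$. The result is
\begin{equation}\label{eq:R}
R_{u,v}=\alpha(m-rk)^2+\frac x2\,m-(1+t)(1-u)km+\gamma dk+\beta d(d-1)-vy\,dm .
\end{equation}
If $\sigma^\circ$ is the state in which everybody is anchored, then
\begin{equation}\label{eq:global}
\Psi(\sigma)-\Psi(\sigma^\circ)=\sum_ea_e\,G_{u_e}(k_e,d_e,m_e).
\end{equation}

\begin{proposition}\label{prop:reduction}
Suppose that for every integer $p\ge1$ there is $u\in[1/\rho,1]$ such
that $R_{u,u}(k,d,m)\ge0$ for all nonnegative integers $k,d,m$ with
$k+d=p$. Then $\pos(\epsilon)\le\gamma$.
\end{proposition}

\begin{proof}
Let $u_e$ be the value that the hypothesis gives for $p=p_e$. If
$p_e=0$, take $u_e=1$; in this case (\ref{eq:R}) is $\alpha m^2+xm/2\ge0$.
Let $\sigma$ be a global minimum of $\Psi$. Its profile $A$ is an
$\epsilon$-Nash equilibrium by Theorem~\ref{thm:potential}.

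By (\ref{eq:global}), $\sum_ea_eG_{u_e}\le0$. Moreover, a free player
$i$ does not lower her perceived cost by becoming anchored, so
\[
\sum_{e\in A_i}a_e(m_e+u_ek_e)\le\sum_{e\in P_i}a_e\left(\frac{k_e+1}\rho+u_em_e\right).
\]
The sum of these inequalities over the free players is
$\sum_ea_eL_{u_e,u_e}\le0$. Since $x,y>0$, we conclude that
$\gamma\,\opt-SC(A)\ge\sum_ea_eR_{u_e,u_e}\ge0$.
\end{proof}

What is left is arithmetic. The next lemma enters all our upper bounds.

\begin{lemma}\label{lem:T}
Let $d\ge1$ be an integer, let $0\le\omega\le2\sqrt{\alpha\beta}$, and
let
\[
T_{d,\omega}(w)=\alpha w(w-1)+\beta d(d-1)-\omega(d-1)w .
\]
Then $T_{d,\omega}(w)\ge-\alpha/4$ for every real $w$, and
$T_{d,\omega}(w)\ge0$ for every integer $w\ge0$.
\end{lemma}

\begin{proof}
Since $\alpha\le\beta$, we have $\omega\le\alpha+\beta\le2\beta$. The
minimum over real $w$ is
\[
\beta d(d-1)-\frac{(\alpha+\omega(d-1))^2}{4\alpha}
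\ge\left(\beta-\frac\omega2\right)(d-1)-\frac\alpha4\ge-\frac\alpha4 .
\]
If $w\ge d$, then $w(w-1)\,d(d-1)\ge w^2(d-1)^2$, and the AM--GM
inequality gives $T_{d,\omega}(w)\ge0$. If $0\le w\le d-1$, then
$\beta d(d-1)\ge\beta w(d-1)+\alpha(d-w)w$, and so
$T_{d,\omega}(w)\ge(\alpha+\beta-\omega)(d-1)w\ge0$.
\end{proof}

For small $\epsilon$ a single formula for $u$ works for all $p$.

\begin{lemma}\label{lem:small}
Let $\epsilon\le1/3$ and $\kappa=\rho$. If $k,d,m$ are nonnegative
integers with $p=k+d\ge1$, and $u=1-\frac{\epsilon}{\rho p}$, then
$R_{u,u}(k,d,m)\ge0$.
\end{lemma}

\begin{proof}
Here $x=1-\epsilon t$, and $t\le3/5$ by Lemma~\ref{lem:const}(v). It
follows that
\[
(1+t)\frac\epsilon\rho\le\frac25\le\frac x2,\qquad
\alpha\le\frac15,\qquad r\ge1 .
\]
Put $q=d/p$ and $w=m-rk$. The first of these inequalities gives
$(1+t)(1-u)km\le(1-q)xm/2$. Also $uyd=yd-q(y-t)$. Substituting in
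(\ref{eq:R}) and using $x/2-t=-\alpha$, we obtain
\[
R_{u,u}\ge\alpha w^2+\big(q(y-\alpha)-yd\big)m+\gamma dk+\beta d(d-1).
\]
This settles the case $d=0$. For $d\ge1$, write $m=w+rk$. The right-hand
side becomes
\[
q\,T_{d,y}(w)+(1-q)\big(\alpha w^2-ydw+\beta d(d-1)\big)
+k\big(q(y-\alpha)r+d(\gamma-ry)\big).
\]
By Lemma~\ref{lem:const}(iii), the middle term is at least
$-(1-q)\beta d=-kq\beta$. Since $\gamma\ge ry$ and $d\ge q$, the last
term is at least $kq(\gamma-\alpha r)$. Finally,
\[
\gamma-\alpha r-\beta=\frac x{2\rho}-\frac{1-t}2=\frac{t-\epsilon}{2\rho}=\frac{\alpha r^2}2\ge\frac\alpha2 .
\]
Hence $R_{u,u}\ge q\,(T_{d,y}(w)+k\alpha/2)$. If $k=0$, then $w=m$ is a
nonnegative integer, and if $k\ge1$, then $k\alpha/2\ge\alpha/4$. In
both cases Lemma~\ref{lem:T} completes the proof.
\end{proof}

\begin{theorem}[Pure-PoS-Upper-Bound for $\epsilon\le1/3$]\label{thm:small}
For $0\le\epsilon\le1/3$ we have $\pos(\epsilon)\le\gamma^*(\epsilon)$.
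\end{theorem}

\begin{proof}
The values of $u$ in Lemma~\ref{lem:small} lie in $[1/\rho,1]$, so
Proposition~\ref{prop:reduction} applies with $\kappa=\rho$.
\end{proof}

The argument cannot be pushed beyond $1/3$ with $\kappa=\rho$. The
obstacle is a facility with $p=1$. The condition
$R_{u,u}(0,1,1)=t-uy\ge0$ forces $u=1/\rho$. Then
$R_{u,u}(1,0,1)=(3+\epsilon)\gamma^*-4$, which has the sign of
$1-3\epsilon$. For larger $\epsilon$ we therefore take $\kappa<\rho$
and use the following lemma, where $z_+=\max\{z,0\}$.

\begin{lemma}\label{lem:large}
Suppose that $\beta\le1$, and let $\mu=2\sqrt{\alpha\beta}$. Let
$p\ge1$ be an integer and let $u=1-\nu/p$, where $\nu$ satisfies
\begin{align}
y(p-\nu)&\le t+\mu(p-1),\label{eq:A}\\
(1+t)\nu&\le x/2+\alpha(1-rp)_+^2.\label{eq:B}
\end{align}
Then $R_{u,u}(k,d,m)\ge0$ for all nonnegative integers $k,d,m$ with
$k+d=p$.
\end{lemma}

\begin{proof}
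Because $\beta\le1$,
\[
(\gamma-1)k^2+\gamma dk+\beta d(d-1)=(\gamma-1)kp+dk+\beta d(d-1)\ge(\gamma-1)kp+\beta d(p-1).
\]
By (\ref{eq:R}), this means that
$R_{u,u}(k,d,m)\ge\frac kpR_{u,u}(p,0,m)+\frac dpR_{u,u}(0,p,m)$, so we
only need to check the two extreme cases. The first is
\[
R_{u,u}(p,0,m)=\alpha(m-rp)^2+\big(x/2-(1+t)\nu\big)m .
\]
It is nonnegative by (\ref{eq:B}), since $(m-rp)^2\ge m(1-rp)_+^2$ for
every integer $m\ge0$. The second is
\[
R_{u,u}(0,p,m)=\alpha m(m-1)+\beta p(p-1)+\big(t-y(p-\nu)\big)m .
\]
By (\ref{eq:A}) it is at least $T_{p,\mu}(m)$, which is nonnegative by
Lemma~\ref{lem:T}.
\end{proof}

\begin{theorem}[Pure-PoS-Upper-Bound for $\epsilon\ge1/3$]\label{thm:large}
For $1/3\le\epsilon<1$ we have $\pos(\epsilon)\le\gamma_{1.3}(\epsilon)$.
Moreover, for every fixed $\kappa\in(1,2)$ we have
$\pos(\epsilon)\le\gamma_\kappa(\epsilon)$ for all $\epsilon$
sufficiently close to $1$.
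\end{theorem}

\begin{proof}
In both parts we verify the hypotheses of Lemma~\ref{lem:large} with
$0\le\nu\le1-1/\kappa$. Then $u\in[1/\rho,1]$, and
Proposition~\ref{prop:reduction} gives the claim. Note that
$\nu=1-1/\kappa$ always satisfies (\ref{eq:A}), because then
$y(p-\nu)=t+y(p-1)$ and $y\le\mu$.

Let $\kappa=1.3$. By Lemma~\ref{lem:const}(iv) and (v) we have
$0.6\le t<1$. Also $x=1-0.3t\ge0.7$. From (\ref{eq:t}),
\[
2(t-\epsilon)=\frac{(1-\epsilon)(1-t^2)}{\kappa t}\le\frac{(2/3)\cdot0.64}{0.78}<0.7\le x,
\]
and so $\beta=1+\frac{2(t-\epsilon)-x}{2\rho}\le1$.

For $p=1$ take $\nu=1-1/\kappa=3/13$. If $t\le0.7$, then
$(1+t)\nu\le5.1/13<0.395\le x/2$. If $t\ge0.7$, then $r\le1$, and the
right-hand side of (\ref{eq:B}) is at least
$x/2+\alpha-2\alpha r=2t-1\ge\frac3{13}(1+t)$. So (\ref{eq:B}) holds.

For $p\ge2$ take $\nu=0.175$. Then $(1+t)\nu\le0.35\le x/2$, which
gives (\ref{eq:B}). Since
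\[
y(p-\nu)-t=1.3t(p-1)+0.0725t\le1.3725t(p-1),
\]
condition (\ref{eq:A}) follows once we show that $\mu^2\ge1.89t^2$. We
have $4\alpha\gamma=4\alpha+(1-t)^2=t^2+2.6t-1$, and hence
\[
\mu^2=\frac{4\alpha\gamma(1+\alpha)}{1+t}=\frac{(t^2+2.6t-1)(2.3t+1)}{2(1+t)} .
\]
The required inequality is therefore $-1.48t^3+3.2t^2+0.3t-1\ge0$. This
cubic is increasing on $[0,1]$ and equals $0.01232$ at $t=0.6$.

Now fix $\kappa\in(1,2)$ and let $\epsilon\to1$. Then
\[
t\to1,\qquad r\to0,\qquad y\to\kappa,\qquad
\beta\to\frac{2+\kappa}4<1,\qquad
\mu^2\to\frac{\kappa(2+\kappa)}2>\kappa^2 .
\]
So there is an integer $p_0$, depending only on $\kappa$, such that
$(\mu-y)p_0\ge y-t$ for all $\epsilon$ near $1$. For $p>p_0$, the
choice $\nu=0$ satisfies (\ref{eq:A}) and (\ref{eq:B}). For the
finitely many $p\le p_0$ take $\nu=1-1/\kappa$. The left-hand side of
(\ref{eq:B}) then tends to $2-2/\kappa<1$, and its right-hand side
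tends to $1$ because $x/2+\alpha=t$.
\end{proof}

We turn to the lower bound. In our instance the players are pushed away
from their cheap profile one after the other, and each of them gains
barely more than a factor $\rho$ by moving. The construction works for
correlated equilibria as well.

\begin{theorem}[PoS-Lower-Bound]\label{thm:lower}
For $0\le\epsilon<1$ we have
$\pos(\epsilon)\ge\poscor(\epsilon)\ge\gamma^*(\epsilon)$.
\end{theorem}

\begin{proof}
Take $\kappa=\rho$. Let $n\ge h\ge2$ be integers and let
$f=\lceil h/r\rceil$. Each of the players $1,\dots,n$ has two
strategies, $A_i$ and $P_i$. There are also $f$ players with a single
strategy. Define the \emph{windows}
\[
W_v=\{v-h+1,\dots,v\}\cap\{1,\dots,n\},\qquad v=1,\dots,n+h-1 .
\]
Every player $i\le n$ lies in exactly $h$ windows. Let $M_i^-$ be the
number of pairs $(v,j)$ with $i,j\in W_v$ and $j<i$, and let $M_i^+$ be
the number of such pairs with $j>i$. Both are at most $\binom h2$. Put
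\[
B=h(f+1)+(1+\rho)\binom h2 .
\]
The facilities are the following.
\begin{itemize}
\item For each window $W_v$ there is a \emph{hub} of latency $z$. It is
used by the $f$ fixed players and belongs to $A_i$ for every $i\in W_v$.
\item For each window $W_v$ and each pair $j<i$ in $W_v$ there is a
\emph{link} of latency $\rho z$. It belongs to $P_j$ and to $A_i$.
\item For each $i\le n$ there is a \emph{private} facility of latency
$(\rho(B-M_i^+)+1)z$. It belongs to $P_i$ only. Its coefficient is
positive because $B\ge\binom h2$.
\end{itemize}

Consider a player $i$, and suppose that every $j<i$ plays $A_j$. The
later players may play anything. Let $Z$ be the number of pairs $(v,j)$
such that $i,j\in W_v$, $j>i$, and $j$ plays $A_j$. With $A_i$, player
$i$ pays $h(f+1)+M_i^-+Z$ for her hubs and $\rho M_i^-$ for her links,
which is at most $B+Z$ in total. With $P_i$ she pays $\rho(M_i^++Z)$
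for her links, and her total is
\[
\rho(B+Z)+1>\rho(B+Z).
\]
By induction on $i$, inequality (\ref{eq:cor}) forces every
$\epsilon$-correlated equilibrium to give probability zero to $P_i$. So
the profile $A=(A_1,\dots,A_n)$ is the only $\epsilon$-correlated
equilibrium.

There are $n-h+1$ windows of size $h$. Counting only their hubs and
links in $SC(A)$, we get
\[
SC(A)\ge(n-h+1)\left((h+f)^2+\rho\binom h2\right),\qquad
\opt\le SC(P)=n(\rho B+1)+(n+h-1)f^2 .
\]
Let first $n\to\infty$ and then $h\to\infty$. With $\phi=1/r$, the
ratio of these two expressions tends to
\[
\frac{(1+\phi)^2+\rho/2}{\phi^2+\rho\phi+\rho(1+\rho)/2}.
\]
This equals $\gamma^*$, because $\gamma^*$ times the denominator minus
the numerator is
\[
(\gamma^*-1)\phi^2-(1-t)\phi+\alpha=\alpha(r\phi-1)^2=0 .\qedhere
\]
\end{proof}

\begin{corollary}
For $0\le\epsilon\le1/3$ we have $\pos(\epsilon)=\gamma^*(\epsilon)$.
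As $\epsilon\to1$ we have
$\pos(\epsilon)=1+(\frac14+o(1))(1-\epsilon)^2$.
\end{corollary}

\begin{proof}
The first claim combines Theorems~\ref{thm:small} and~\ref{thm:lower}.
For the second, Theorems~\ref{thm:large} and~\ref{thm:lower} and
Lemma~\ref{lem:const}(iv) show that
$1\le(\pos-1)/(\gamma^*-1)\le2/\kappa$ for every fixed
$\kappa\in(1,2)$ and all $\epsilon$ near $1$. So this ratio tends to
$1$. For $\kappa=\rho$ we have $\gamma^*-1=(1-t)^2/(4\alpha)$, where
$\alpha\to1$ and $1-t=1-\epsilon-\rho(\gamma^*-1)$. Hence
$\gamma^*-1\sim(1-\epsilon)^2/4$.
\end{proof}

\section{Correlated Equilibria -- PoS}\label{sec:cor}

A potential function must use the same coefficient $u$ for the effect
of an anchored player on a free one and for the opposite effect. This
is why Proposition~\ref{prop:reduction} involves $R_{u,u}$. For
correlated equilibria we can separate the two coefficients and work
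with $R_{1,1/\rho}$, which is nonnegative for every $\epsilon$.
Throughout this section $\kappa=\rho$, so $\gamma=\gamma^*(\epsilon)$.

\begin{lemma}\label{lem:cor}
For all nonnegative integers $k,d,m$ we have $R_{1,1/\rho}(k,d,m)\ge0$.
\end{lemma}

\begin{proof}
Put $w=m-rk$. Since $y/\rho=t$, formula (\ref{eq:R}) reads
\[
R_{1,1/\rho}=\alpha w^2+\frac x2\,m+\gamma dk+\beta d(d-1)-t\,dm ,
\]
which is nonnegative for $d=0$. For $d\ge1$ we use $x/2=t-\alpha$ and
$tr\le yr\le\gamma$ to get
\[
R_{1,1/\rho}=T_{d,t}(w)+k\big(\gamma d-\alpha r-tr(d-1)\big)\ge T_{d,t}(w)+k(\gamma-\alpha r).
\]
Lemma~\ref{lem:T} applies because $t\le y\le2\sqrt{\alpha\beta}$. If
$k=0$, then $w=m$ and $T_{d,t}(w)\ge0$. If $k\ge1$, the claim follows
from $\gamma-\alpha r=\gamma-(1-t)/2\ge1/2>\alpha/4$.
\end{proof}

\begin{theorem}[Correlated-PoS-Upper-Bound]\label{thm:cor}
For $0\le\epsilon<1$ we have $\poscor(\epsilon)\le\gamma^*(\epsilon)$.
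\end{theorem}

\begin{proof}
Minimizing the expected social cost subject to (\ref{eq:cor}) is a
linear program. It is feasible by Theorem~\ref{thm:potential}. Given
multipliers $\lambda_i(S,S')\ge0$, let
\[
H(A)=\sum_i\sum_{S'\in\mathcal S_i}\lambda_i(A_i,S')\left(\frac1\rho\,c_i(A)-c_i(S',A_{-i})\right).
\]
By duality, the value of the program is
$\max_\lambda\min_A\,(SC(A)+H(A))$. It is therefore enough to fix
$\lambda$ and construct a random profile $A$ with
$\E[SC(A)+H(A)]\le\gamma\,\opt$.

We use the states of Section~\ref{sec:pure} and the potential $\Psi$
with $u_e=1$ for all $e$. The players run independent continuous-time
Markov chains, and all of them are anchored at time $0$. A player $i$
who currently plays $S$, whether anchored or free, becomes free with
strategy $S'$ at rate $\lambda_i(S,S')$. A free player becomes anchored
at rate $y$. Let $\sigma(\tau)$ be the state at time $\tau$, and let
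$\theta$ be an independent exponential time of rate $x$. Our random
profile is the profile of $\sigma(\theta)$.

Let $\mathcal Q$ be the generator of the joint chain. Then
\[
\mathcal Q\Psi(\sigma)=\sum_i\sum_{S'}\lambda_i(A_i,S')\big(\tilde c_i(S',\sigma_{-i})-\tilde c_i(\sigma)\big)
+y\sum_{i\text{ free}}\big(\tilde c_i(\circ,\sigma_{-i})-\tilde c_i(\sigma)\big).
\]
We have $\frac{d}{d\tau}\E[\Psi(\sigma(\tau))]=\E[\mathcal Q\Psi(\sigma(\tau))]$.
Integrating by parts against the density $xe^{-x\tau}$ and using
(\ref{eq:global}), we find that at time $\theta$
\begin{equation}\label{eq:drift}
\E[\mathcal Q\Psi]=x\,\E[\Psi-\Psi(\sigma^\circ)]=x\,\E\Big[\sum_ea_eG_1(k_e,d_e,m_e)\Big].
\end{equation}

Next we compare $H$ with $-\mathcal Q\Psi$. Since $u_e=1$, a free
player perceives her true cost, while
\[
\tilde c_i(\circ,\sigma_{-i})=\frac1\rho\,c_i(P_i,A_{-i})+\frac\epsilon\rho\,D_i,
\qquad
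D_i=\sum_{e\in P_i}a_e\,\big|\{j\ne i:\ j\text{ is free and }e\in A_j\}\big| .
\]
Thus $c_i(A)/\rho-\tilde c_i(\sigma)$ is at most $0$ if $i$ is free,
and it equals $-\epsilon D_i/\rho$ if $i$ is anchored. With
$\Lambda_i=\sum_{S'}\lambda_i(P_i,S')$, this gives, in every state,
\begin{equation}\label{eq:H}
H+\mathcal Q\Psi\le
-y\sum_{i\text{ free}}\left(c_i(A)-\frac1\rho\,c_i(P_i,A_{-i})\right)
-\frac\epsilon\rho\sum_i\big(\Lambda_i\mathbf 1_{i\text{ anchored}}-y\,\mathbf 1_{i\text{ free}}\big)D_i .
\end{equation}
The first sum in (\ref{eq:H}) is at least
\[
\sum_ea_e\left(m_e(m_e+k_e)-\frac{d_e(k_e+m_e+1)}\rho\right)=\sum_ea_eL_{1,1/\rho}(k_e,d_e,m_e).
\]
The second sum has nonnegative expectation at every fixed time $\tau$.
Indeed, $D_i\ge0$ depends only on the other players, so it is
independent of $\sigma_i(\tau)$. The status of player $i$, anchored or
free, is a two-state chain with rates $\Lambda_i$ and $y$ that starts
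anchored, and therefore
\[
\Lambda_i\Pr[i\text{ is anchored at }\tau]-y\Pr[i\text{ is free at }\tau]
=\Lambda_i\,e^{-(\Lambda_i+y)\tau}\ge0 .
\]
Since $\theta$ is independent of the chains, the second sum has
nonnegative expectation at time $\theta$ too.

Combining (\ref{eq:drift}) and (\ref{eq:H}), we obtain
\[
\E[SC+H]\le\E\Big[\sum_ea_e\big((k_e+m_e)^2-xG_1-yL_{1,1/\rho}\big)\Big]
=\gamma\,\opt-\E\Big[\sum_ea_eR_{1,1/\rho}\Big].
\]
By Lemma~\ref{lem:cor}, this is at most $\gamma\,\opt$.
\end{proof}

Together with Theorem~\ref{thm:lower}, this determines the price of
stability of correlated equilibria. The endpoint $\epsilon=1$ follows
because $\poscor$ is non-increasing and at least $1$, while $\gamma^*$
is continuous with $\gamma^*(1)=1$.

\begin{corollary}
For every $\epsilon\in[0,1]$ we have $\poscor(\epsilon)=\gamma^*(\epsilon)$.
\end{corollary}

This also restricts what could happen in the open case. A game whose
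pure $\epsilon$-Nash equilibria all cost more than $\gamma^*\,\opt$
must have an $\epsilon$-correlated equilibrium that is strictly cheaper
than each of them. Hence no construction that forces its equilibrium by
dominance or iterated dominance can improve on
Theorem~\ref{thm:lower}.

\end{document}
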